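\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rp}{{\mathbb R}_{\ge 0}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\vp}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\Fbe}{F_{\rm be}}
\newcommand{\fbe}{f_{\rm be}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cP}{{\cal P}}

\title{\Large The Spatially Homogeneous Boltzmann Equation for Bose-Einstein
Particles: A Short Proof of Strong Convergence to Equilibrium with a Rate}
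\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai and Lu proved that, for every isotropic initial measure with positive mass and
energy, the spatially homogeneous Boltzmann equation for Bose-Einstein particles
has a solution that converges strongly to equilibrium, condensate included, at an
algebraic rate. We give a short and self-contained proof of their theorem. It
improves the decay of the entropy difference from $t^{-\lambda}$, $\lambda<1/19$,
to $t^{-1/3}$, and it allows the cross section to degenerate with any exponent
$0\le\eta<1$ instead of $0\le\eta<1/4$. The entropy dissipation is estimated in the
energy variable by means of the lack-of-memory property of the exponential
function. The condensate is controlled by an a priori bound on the mass at small
positive energies, obtained by summing a logarithmic inequality of the type
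introduced by Luo and Liu.

\medskip
\noindent{\bf Key words}: Bose-Einstein particles, entropy dissipation, lack of
memory, strong convergence, condensation.
\end{abstract}

\section{Introduction}

A spatially homogeneous dilute Bose gas is described by the equation of Nordheim
\cite{Nordheim} and Uehling and Uhlenbeck \cite{UU},
\begin{equation}\label{eq}
\partial_t f=\int_{{\mathbb R}^3\times{\mathbb S}^2}B({\bf v}-{\bf v}_*,\omega)
\big(f'f_*'(1+f)(1+f_*)-ff_*(1+f')(1+f_*')\big)\dd\omega\dd{\bf v}_*.
\end{equation}
Here $f,f_*,f',f_*'$ are the values of the density at ${\bf v}$, ${\bf v}_*$,
${\bf v}'={\bf v}-(({\bf v}-{\bf v}_*)\cdot\omega)\omega$ and
${\bf v}_*'={\bf v}+{\bf v}_*-{\bf v}'$. We consider the kernels of \cite{CL}.

\begin{assumption}\label{assp}
$B=(4\pi)^{-2}|({\bf v}-{\bf v}_*)\cdot\omega|\,\Phi(|{\bf v}-{\bf v}'|,|{\bf v}-{\bf v}_*'|)$,
where $\Phi$ is continuous on $\Rp^2$, symmetric, non-decreasing in each variable, and
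\[
b_0\min\{1,(r_1^2+r_2^2)^\eta\}\le\Phi(r_1,r_2)\le1
\]
with constants $0<b_0<1$ and $\eta\ge0$. Throughout the paper $\eta<1$.
\end{assumption}

Hard spheres correspond to $\Phi\equiv1$. Isotropic measure-valued solutions of
Eq.(\ref{eq}) were constructed by Lu \cite{Lu2000,Lu2004}, who studied their long
time behavior in \cite{Lu2005}. Condensation in finite time for hard spheres is due
to Escobedo and Vel\'azquez \cite{EV} and Lu \cite{Lu2013}. For $\eta<1/4$, Cai and
Lu \cite{CL} obtained strong convergence to equilibrium, with a rate, at every
temperature and with no local condition on the initial datum. In \cite{CL2} they
reached $\eta<1$ under such a local condition, and showed that a smooth cross section
vanishing to order $\eta\ge1$ creates no condensate. Luo and Liu \cite{LL} recently
removed the local condition for $\eta<1$. They take the entropy decay of
\cite{CL,CL2} as an input, and their main theorems state strong convergence without
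a rate. Our purpose is to prove the theorem of \cite{CL}, including the entropy
decay and the existence of the solution, by elementary means.

Isotropic distributions are written in the energy variable $x=|{\bf v}|^2/2$. Let
${\cal B}_1^+(\Rp)$ be the set of positive Borel measures on $\Rp$ with finite mass
$N(F)=M_0(F)$ and energy $E(F)=M_1(F)$, where $M_p(F)=\int x^p\dd F$. For a signed
measure $\mu$ put $\|\mu\|_1=\int(1+x)\dd|\mu|$ and $\|\mu\|_1^\circ=\int x\dd|\mu|$.
Narrow convergence means convergence against bounded continuous functions.
Given $x,y,z\ge0$, let $x_*=(y+z-x)_+$. On the set $\cC=\{(x,y,z):xx_*yz>0\}$ define
\begin{equation}\label{w}
w(x,y,z)=\frac1{4\pi}\int_{\xi_-}^{\xi_+}\!\!\dd\xi\int_0^{2\pi}
\Phi(\sqrt2\,\xi,\sqrt2\,Y)\dd\theta,\qquad W=\frac{w}{\sqrt{xyz}},
\end{equation}
where
\begin{gather*}
\xi_-=\max\{|\sqrt x-\sqrt y|,|\sqrt{x_*}-\sqrt z|\},\qquad
\xi_+=\min\{\sqrt x+\sqrt y,\sqrt{x_*}+\sqrt z\},\\
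Y=\big|\sqrt P+e^{{\rm i}\theta}\sqrt Q\big|,\qquad
Q=x-\frac{(x-y+\xi^2)^2}{4\xi^2},\qquad P=Q+z-x.
\end{gather*}
Outside $\cC$ we set $W=0$, except that for $y,z>0$ and $0<x<z$
\begin{equation}\label{Wb}
W(0,y,z)=\frac{\Phi(\sqrt{2y},\sqrt{2z})}{\sqrt{yz}},\qquad
W(x,0,z)=W(x,z,0)=\frac{\Phi(\sqrt{2x},\sqrt{2(z-x)})}{\sqrt{xz}}.
\end{equation}
With $\Delta\vp=\vp(x)+\vp(x_*)-\vp(y)-\vp(z)$, the collision operators are
\[
\cK[\vp](x,y,z)=W\Delta\vp,\qquad
\cJ[\vp](y,z)=\frac12\int_0^{y+z}\cK[\vp](x,y,z)\sqrt x\dd x.
\]

\begin{definition}[\cite{CL}]\label{def}
A family $\{F_t\}_{t\ge0}\subset{\cal B}_1^+(\Rp)$ is a conservative measure-valued
isotropic solution of Eq.(\ref{eq}) if $N(F_t)$ and $E(F_t)$ are constant and, for
each $\vp\in C_b^2(\Rp)$, the function $t\mapsto\int\vp\dd F_t$ is $C^1$ on
$[0,\infty)$ with
\begin{equation}\label{weak}
\frac{\rm d}{{\rm d}t}\int\vp\dd F_t=\int_{\Rp^2}\cJ[\vp]\dd^2F_t+\int_{\Rp^3}\cK[\vp]\dd^3F_t.
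\end{equation}
Here ${\rm d}^2F={\rm d}F(y){\rm d}F(z)$ and ${\rm d}^3F={\rm d}F(x){\rm d}^2F$.
\end{definition}

{\bf Properties of the Kernel.} The following facts are proved in the Appendix. The
function $w$, like Lebesgue measure on $\cC$, is invariant under
\begin{equation}\label{sym}
x\leftrightarrow x_*,\qquad y\leftrightarrow z,\qquad (x,x_*)\leftrightarrow(y,z).
\end{equation}
With $m=\min\{\sqrt x,\sqrt{x_*},\sqrt y,\sqrt z\}$ we have
\begin{gather}
\tfrac12b_0\min\{1,y+z\}^\eta\,m\le w\le m\quad\text{on }\cC,\label{wbd}\\
W(y,x,z)\le W(x,y,z)\quad\text{for }0\le x<y<z.\label{mono}
\end{gather}
For $\vp\in C^2(\Rp)$ the functions $\cK[\vp]$ and $\cJ[\vp]$ are continuous, and
\begin{equation}\label{KJ}
|\cK[\vp]|\le\|\vp''\|_\infty\sqrt{x_*(y+z)}\le\|\vp''\|_\infty(y+z),\qquad
\int_0^{y+z}W\sqrt x\dd x\le\sqrt y+\sqrt z.
\end{equation}

{\bf Bose-Einstein Distribution.} The equilibrium with mass $N>0$ and energy $E>0$
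(see \cite{Lu2004}) is
\[
{\rm d}\Fbe=\fbe(x)\sqrt x\dd x+N_0\dd\delta_0,\qquad \fbe(x)=\frac1{Ae^{x/\kappa}-1},
\]
where $A\ge1$, $\kappa>0$ and $N_0\ge0$ are determined by $N$, $E$ and the condition
$N_0\log A=0$. In terms of the kinetic temperature,
\[
N_0=\big(1-(\overline T/\overline T_c)^{3/5}\big)_+N,\qquad
\frac{\overline T}{\overline T_c}=\frac{(2\pi)^{1/3}\zeta(3/2)^{5/3}}{3\zeta(5/2)}\frac{E}{N^{5/3}}.
\]

{\bf Entropy.} Let $s(p)=(1+p)\log(1+p)-p\log p$. This function is increasing and
concave, $s(p)\le2\sqrt p$, and its tangent lines give
\begin{equation}\label{dual}
s(p)\le-\log(1-q)-p\log q\qquad(p\ge0,\ 0<q<1),
\end{equation}
with equality at $q=p/(1+p)$. If ${\rm d}F=f\sqrt x\dd x+{\rm d}\nu$ with $\nu$
singular, the entropy of $F$ is
\[
S(F)=S(f)=4\pi\sqrt2\int_0^\infty s(f)\sqrt x\dd x.
\]
This agrees with the definition by relaxation in \cite{CL}; see Remark \ref{relax}.
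For $F$ with mass $N$ and energy $E$ we write
\[
H(F)=H(f)=\frac{S(\Fbe)-S(F)}{4\pi\sqrt2},\qquad\text{so that}\quad
H(F)\le H_*:=\frac{S(\Fbe)}{4\pi\sqrt2}.
\]

{\bf Main Result.} Unless we say otherwise, $C$ and $c$ denote positive constants
depending only on $N,E,b_0,\eta$.

\begin{theorem}\label{main}
Let Assumption \ref{assp} hold with $0\le\eta<1$, and let $F_0\in{\cal B}_1^+(\Rp)$
have mass $N>0$ and energy $E>0$. Then Eq.(\ref{eq}) has a conservative
measure-valued isotropic solution $F_t$ with initial datum $F_0$ such that
$S(F_t)\ge S(F_0)$ and $S(F_t)>0$ for all $t>0$, and for all $t\ge0$
\begin{gather}
0\le S(\Fbe)-S(F_t)\le C(1+t)^{-1/3},\label{rate1}\\
|F_t(\{0\})-N_0|\le\|F_t-\Fbe\|_1\le C(1+t)^{-\frac{1-\eta}{6(4-\eta)}}\big(\log(2+t)\big)^{3/2}.\label{rate2}
\end{gather}
In particular, for every $0<\lambda<1/3$ there is $C_\lambda=C_\lambda(N,E,b_0,\eta)$ such that
\[
S(\Fbe)-S(F_t)\le C_\lambda(1+t)^{-\lambda},\qquad
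\|F_t-\Fbe\|_1\le C_\lambda(1+t)^{-\frac{(1-\eta)\lambda}{2(4-\eta)}}.
\]
\end{theorem}

\begin{remark}
(1) The main theorem of \cite{CL} is the case $\eta<1/4$, $1/20<\lambda<1/19$.

(2) The entropy decay in \cite{CL} rests on Villani's inequality \cite{Villani}, a
stability estimate from \cite{Lu2005}, a separate lower bound for the entropy, a
time-dependent convex combination that controls logarithms, and the approximation
theory of \cite{Lu2000,Lu2004}. None of these is needed here. We use instead that
$g=f/(1+f)$ satisfies $g(x)g(y+u)\approx g(x+u)g(y)$ when the dissipation is small.
Integration in $y$ and $u$ turns this into a linear first order differential
equation, which shows that $g$ is close to an exponential. This is a stability form
of the classical lack-of-memory property; see \cite{Hoang} for an early result of
that kind in probability. Estimating the distance to equilibrium from an approximate
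functional equation is an idea found in \cite{Desvillettes}. The use of $g$, and
the truncation of the amplitude of the exponential at $1$, follow \cite{Lu2005,CL}.

(3) The differential inequality (\ref{log}) for the logarithm of an exponential
moment is a version of the one-scale estimate of Luo and Liu \cite{LL}. They combine
the scales through a truncated functional and argue by contradiction. We integrate
at each scale and add the results. This gives the a priori bound (\ref{apriori}) for
every solution, and makes it unnecessary to show first that a condensate appears.

(4) Lemma \ref{norm}, the moment bound in Lemma \ref{approx}, Lemma \ref{convex},
Proposition \ref{low}(I) and the lemmas of the Appendix are known in essence
\cite{CL,DT,EV,Lu2000,Lu2004,Lu2005,Lu2013}. We include short proofs of all of them.
The time average at the end of Section 5 is taken from \cite{CL}.
\end{remark}

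Section 2 contains the inequality between entropy and dissipation. Section 3
introduces the approximate solutions, and Section 4 passes to the limit and proves
(\ref{rate1}). Section 5 treats the condensate and completes the proof of Theorem
\ref{main}. Section 6 is the Appendix.

\section{Entropy Difference and Entropy Dissipation}

We first record what the entropy difference says about the distance to equilibrium.

\begin{lemma}\label{norm}
Let $F\in{\cal B}_1^+(\Rp)$ have mass $N$ and energy $E$. Then $H(F)\ge0$, and for $0<\vep\le1$
\begin{align}
N_0-F(\{0\})&\le F((0,\vep])+C\vep^{-1}\sqrt{H(F)},\label{n1}\\
\|F-\Fbe\|_1&\le2\big(N_0-F(\{0\})\big)_++C\sqrt\vep+C\vep^{-1}\sqrt{H(F)}.\label{n2}
\end{align}
\end{lemma}

\begin{proof}
The function $h=s'(\fbe)=\log A+x/\kappa$ is affine and $h(0)N_0=0$, so
$\int h\dd F=\int h\fbe\sqrt x\dd x$. Since $s''(p)=-1/(p(1+p))$, it follows that
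\[
H(F)=\int\big(s(\fbe)-s(f)-h\,(\fbe-f)\big)\sqrt x\dd x+\int h\dd\nu
\ge\int\frac{(\fbe-f)_+^2}{2\fbe(1+\fbe)}\sqrt x\dd x.
\]
The positive part of $\Fbe-F$ is $(\fbe-f)_+\sqrt x\dd x+(N_0-F(\{0\}))_+\delta_0$.
As the energies are equal, the Cauchy-Schwarz inequality gives
\[
\|F-\Fbe\|_1^\circ=2\int x(\fbe-f)_+\sqrt x\dd x\le C\sqrt{H(F)}.
\]
As the masses are equal and $\fbe\le\kappa/x$, we also have
\begin{gather*}
N_0-F(\{0\})\le F((0,\vep])+(F-\Fbe)((\vep,\infty))\le F((0,\vep])+\vep^{-1}\|F-\Fbe\|_1^\circ,\\
|F-\Fbe|(\Rp)\le2\big(N_0-F(\{0\})\big)_++4\kappa\sqrt\vep+\vep^{-1}\|F-\Fbe\|_1^\circ.
\end{gather*}
These three inequalities prove the lemma.
\end{proof}

Let $I\subset(0,\infty)$ be a compact interval, and let $\cC_I$ be the part of $\cC$
where $x,x_*,y,z\in I$. We call a measurable function $f$ \emph{admissible on $I$} if
it vanishes outside $I$ and lies between two positive constants on $I$. We identify
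$f$ with the measure $f\sqrt x\dd x$, write $f,f_*,f_y,f_z$ for its values at
$x,x_*,y,z$, and put
\[
g=\frac f{1+f},\qquad X=gg_*,\qquad X'=g_yg_z,\qquad \Pi=(1+f)(1+f_*)(1+f_y)(1+f_z).
\]
The entropy dissipation on $I$ is
\begin{equation}\label{D}
D_I(f)=\frac14\int_{\cC_I}w\,\Pi\,(X'-X)\log\frac{X'}X\ \ge\
\frac14\int_{\cC_I}w\,\Pi\,\frac{(X-X')^2}{\max\{X,X'\}},
\end{equation}
where integrals over subsets of $\cC$ are taken with respect to ${\rm d}x\dd y\dd z$.

\begin{proposition}\label{EED}
Let $0<r\le1$ and $I\supset[r,1/r]$. Let $f$ be admissible on $I$, with mass $N$,
energy $E$ and $M_2(f)\le\Lambda$. Then
\[
H(f)^4\le C\big(D_I(f)+r^2\big),
\]
where $C$ depends only on $N,E,b_0,\eta$ and $\Lambda$.
\end{proposition}

\begin{proof}
In this proof the constants may depend on $\Lambda$. Put $\vep=\sqrt{D_I(f)}+r$. We
must show that $H(f)\le C\sqrt\vep$. Since $H(f)\le H_*$, we may assume that $\vep$
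is smaller than a suitable constant. From $g\le\min\{1,f\}$ and the moment bounds,
\begin{equation}\label{mom}
\int x^pf\dd x\le C\quad(\tfrac12\le p\le\tfrac52),\qquad
\int x^pg\dd x\le C\quad(-\max\{\eta,\tfrac12\}\le p\le\tfrac52).
\end{equation}

{\bf Step 1.} We show that $\mu_0=\int g\dd x$ is bounded below. Let $a=E/(4N)$ and
$b=4\Lambda/E$. Each of the intervals $[0,a)$ and $(b,\infty)$ carries energy at most
$E/4$, so
\[
c\le\int_a^bf\dd x\le\int_a^b(1+f)\dd x\le C.
\]
On the box $R=[a/2,a]\times[a,b]^2$ all four energies lie in $[a/2,2b]$. Hence
$w\ge c$ on $R$, and $R\subset\cC_I$ because $r$ is small. Integrate over $R$ the inequality
\[
f_yf_z-(1+f_y)(1+f_z)g(x)\le(1+f_y)(1+f_z)|X-X'|.
\]
By Cauchy-Schwarz, (\ref{D}) and $X,X'\le1$, this gives $c-C\mu_0\le C\sqrt{D_I(f)}$.
As $\vep$ is small, $\mu_0\ge c$.

Since $0\le g\le1$, the moment $\mu_1=\int xg\dd x$ is at least $\mu_0^2/2$. Therefore
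\[
\beta=\mu_0/\mu_1\quad\text{and}\quad\alpha=\beta\mu_0\quad\text{satisfy}\quad
c\le\beta\le C,\quad c\le\alpha\le2.
\]

{\bf Step 2.} Let
\[
T(x)=\int_x^\infty g(u)\dd u,\qquad\psi=g-\beta T,\qquad\rho(x)=1+(1+f(x))\sqrt x.
\]
We claim that
\begin{equation}\label{psi}
\int|\psi|\rho\dd x\le C\vep.
\end{equation}
Since $\int T\dd x=\mu_1$, we have the identity
\[
\mu_1\psi(x)=\mu_1g(x)-\mu_0T(x)=\int_0^\infty\!\!\int_x^\infty(X-X')\dd z\dd y.
\]
So it suffices to prove $\int_\cO\rho(x)|X-X'|\le C\vep$, where $\cO=\cC\cap\{z>x\}$.
On $\cO$ we have $x<z$ and $y<x_*$. We integrate $X$ in the coordinates $(x,x_*,y)$
and $X'$ in the coordinates $(x,y,z)$.

Consider first $\cO\cap\cC_I$. By (\ref{wbd}),
\[
\frac{\rho(x)^2}{(1+f(x))\,w}\le Ck(x)(1+y^{-1/2})\big(1+(y+z)^{-\eta}\big),\qquad
k(x):=(1+x+xf)(1+x^{-1/2}),
\]
and $y+z\ge\max\{x_*,z\}$. By Cauchy-Schwarz and (\ref{D}), the square of
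$\int_{\cO\cap\cC_I}\rho|X-X'|$ is thus at most $CD_I(f)$ times
\[
\int gk\dd x\int g_*(1+x_*^{-\eta})(x_*+2\sqrt{x_*})\dd x_*
+\int g_y(1+y^{-1/2})\dd y\int g_z(1+z^{-\eta})\Big(\int_0^zk\dd x\Big)\dd z.
\]
This expression is bounded by (\ref{mom}), because $gk=(g+xf)(1+x^{-1/2})$ and
$\int_0^zk\dd x\le C(1+z^2)$.

Consider next $\cO\setminus\cC_I$. There $X\ne0$ forces $y<r$ or $x+x_*>1/r$, while
$X'\ne0$ forces $x<\min I$ or $y+z>1/r$. For $x<\min I$ we have $x<r$ and $\rho(x)\le2$. Hence
\[
\int_{\cO\setminus\cC_I}\rho\,(X+X')\le
r\iint\rho gg_*\big(1+x_*(x+x_*)\big)\dd x\dd x_*
+r\iint g_yg_z\Big(2+(y+z)\int_0^z\rho\dd x\Big)\dd y\dd z.
\]
This is at most $Cr$ by (\ref{mom}), because $\rho g=g+f\sqrt x$ and
$\int_0^z\rho\dd x\le C(1+z^{3/2})$. The claim is proved.

{\bf Step 3.} We compare $g$ with $G(x)=\alpha e^{-\beta x}$. Solving
$T'+\beta T=-\psi$ with $T(0)=\mu_0$ gives
\[
g(x)-G(x)=\psi(x)-\beta\int_0^xe^{-\beta(x-u)}\psi(u)\dd u.
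\]
Also $\int_u^\infty e^{-\beta(x-u)}\rho(x)\dd x\le N+C(1+\sqrt u)\le C\rho(u)$. So (\ref{psi}) implies
\begin{equation}\label{gG}
\int|g-G|\rho\dd x\le C\vep.
\end{equation}
Moreover $g\le1$ gives $T(x)\ge\mu_0-x$, and hence $-\psi(x)\ge\alpha-1-\beta x$. Consequently
\begin{equation}\label{alpha}
(\alpha-1)_+^2\le2\beta\int|\psi|\dd x\le C\vep.
\end{equation}

{\bf Step 4.} Let $\bar G=\min\{\alpha,1\}e^{-\beta x}$. The function $-\log\bar G$ is
affine and non-negative, so
\[
\int(-\log\bar G)\fbe\sqrt x\dd x\le\int(-\log\bar G)\dd\Fbe=\int(-\log\bar G)f\sqrt x\dd x.
\]
Apply (\ref{dual}) with $(p,q)=(\fbe,\bar G)$, and its equality case with $(p,q)=(f,g)$. We obtain
\[
H(f)\le\int\Big(\log\frac{1-g}{1-\bar G}+(1+f)\,g\log\frac g{\bar G}\Big)\sqrt x\dd x.
\]
The two terms satisfy
\[
\log\frac{1-g}{1-\bar G}\le\frac{|g-\bar G|}{1-\bar G}\le\Big(1+\frac1{\beta x}\Big)|g-\bar G|,\qquad
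g\log\frac g{\bar G}\le\Big(1+\log\frac1{\bar G}\Big)|g-\bar G|.
\]
The last inequality is trivial if $g\le\bar G$, and otherwise follows from the mean
value theorem for $p\mapsto p\log(p/\bar G)$ on $[\bar G,1]$. Thus
\[
H(f)\le C\int\big(|g-G|+(\alpha-1)_+e^{-\beta x}\big)\big(x^{-1/2}+(1+x)(1+f)\sqrt x\big)\dd x.
\]
By (\ref{alpha}), the part containing $(\alpha-1)_+$ is at most $C\sqrt\vep$. For the
rest we use (\ref{gG}). Splitting at $x=\vep$ and using $|g-G|\le2$ gives
$\int|g-G|x^{-1/2}\dd x\le C\sqrt\vep$. Finally $|g-G|(1+f)\le3f+G$, so by Cauchy-Schwarz
\[
\int|g-G|(1+x)(1+f)\sqrt x\dd x\le
\Big(\int|g-G|\rho\dd x\Big)^{1/2}\Big(\int(3f+G)(1+x)^2\sqrt x\dd x\Big)^{1/2}\le C\sqrt\vep.
\]
Hence $H(f)\le C\sqrt\vep$.
\end{proof}

\section{Approximate Solutions and Moment Production}

We keep only those collisions in which all four energies belong to $I$:
\begin{equation}\label{eqI}
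\sqrt x\,\partial_tf=\iint{\bf 1}_{\cC_I}\,w\,\big(f_yf_z(1+f+f_*)-ff_*(1+f_y+f_z)\big)\dd y\dd z,\qquad x\in I.
\end{equation}
Let $\cK_I$ and $\cJ_I$ be the operators $\cK$ and $\cJ$ with ${\bf 1}_{\cC_I}W$ in place of $W$.

\begin{lemma}\label{approx}
Let $f(0)$ be admissible on $I$, with mass $N$ and energy $E$. Then (\ref{eqI}) has a
solution $f\in C^1([0,\infty);L^\infty(I))$ that is admissible at all times. It
conserves mass and energy and satisfies (\ref{weak}) with $\cJ_I,\cK_I$. Moreover
\begin{equation}\label{HM}
\frac{\rm d}{{\rm d}t}H(f(t))=-D_I(f(t)),\qquad M_2(f(t))\le C(1+t^{-2}),
\end{equation}
where $C$ is independent of $I$.
\end{lemma}

\begin{proof}
Eq.(\ref{eqI}) is an ordinary differential equation in $L^\infty(I)$ with a bounded
polynomial right-hand side, so it has a local solution. The bracket in (\ref{eqI})
equals $\Pi\,(X'-X)$. By (\ref{sym}), for bounded $\vp$ on $I$,
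\[
\int\vp\,\partial_tf\sqrt x\dd x=\frac14\int_{\cC_I}w\,\Delta\vp\,\Pi\,(X'-X)
=\int_{\cC_I}w\,\Delta\vp\,f_yf_z\big(\tfrac12+f\big).
\]
This is the weak form. The choices $\vp=1$, $\vp=x$ and $\vp=s'(f)=-\log g$ give the
conservation laws and the entropy identity, for as long as $f$ is admissible. During
that time $\|f\|_{L^1(I)}$ is bounded by the mass. Any two of $x_*,y,z$ can serve as
integration variables in (\ref{eqI}), so
\[
-C_If\le\partial_tf\le C_I(1+\|f\|_\infty)
\]
with $C_I$ depending on $I$ and $N$. By Gronwall's inequality the solution stays
admissible and is global.

For the moment bound take $\vp=x^2$, so that $\Delta\vp=2(x-y)(x-z)$. By (\ref{KJ})
the cubic term is at most $4N^2E$. For the quadratic term let $y\le z$ be points of
$I$. If $x\in[0,y]\cup[z,y+z]$, then $0\le(x-y)(x-z)\le yz$ and $w\le\sqrt y$. If
$x\in[y,z]$, then $(x,y,z)\in\cC_I$ and $m=\sqrt y$. So (\ref{wbd}) and
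$(z-y)^3\ge z^3-3yz^2$ give
\[
\cJ_I[x^2](y,z)\le2y^2\sqrt z-\frac{b_0}{12}\min\{1,z\}^\eta\frac{(z-y)^3}{\sqrt z}
\le1+3yz^{3/2}-\frac{b_0}{12}z^{5/2}.
\]
By H\"older's inequality, $M_{3/2}^2\le EM_2$ and $M_2^3\le EM_{5/2}^2$. Therefore
\[
\frac{{\rm d}M_2}{{\rm d}t}\le C(1+M_{3/2})-cM_{5/2}\le C-cM_2^{3/2}.
\]
A large multiple of $1+t^{-2}$ is a supersolution of this inequality and is infinite
at $t=0$. This proves (\ref{HM}).
\end{proof}

\section{Existence and Rate of Entropy Convergence}

\begin{theorem}\label{entropy}
Under the hypotheses of Theorem \ref{main} there is a conservative measure-valued
isotropic solution $F_t$ with initial datum $F_0$ such that $S(F_t)\ge S(F_0)$ and
$S(F_t)>0$ for $t>0$, and (\ref{rate1}) holds.
\end{theorem}

\begin{proof}
{\bf Step 1.} We approximate ${\rm d}F_0=f_0\sqrt x\dd x+{\rm d}\nu$. For $n\ge2$ define
\[
\tilde f_n(x)=\min\{f_0(x),n\}+n^{-3}+\frac n{\sqrt x}\,\nu\big([\tfrac{j-1}n,\tfrac jn)\big)
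\qquad\text{for }x\in[\tfrac jn,\tfrac{j+1}n),\ 1\le j<n^2,
\]
and $\tilde f_n=0$ elsewhere. Then $\tilde f_n\to F_0$ narrowly and
$E(\tilde f_n)\to E$. By monotone convergence, $\liminf S(\tilde f_n)\ge S(F_0)$.
Choose $p_n,q_n\to1$ so that $f_0^n(x)=p_n\tilde f_n(q_nx)$ has exactly the mass $N$
and the energy $E$. Since $S(f_0^n)\ge\min\{1,p_n\}q_n^{-3/2}S(\tilde f_n)$, the
functions $f_0^n$ have the same limiting properties. For large $n$ they are
admissible on intervals $I_n\supset[r_n,1/r_n]$, where $r_n=2/n$. Let $F_t^n$ be the
corresponding solutions from Lemma \ref{approx}.

{\bf Step 2.} We pass to the limit. Let $\vp\in C_b^2(\Rp)$. By (\ref{KJ}), all of
$\cJ[\vp]$, $\cK[\vp]$, $\cJ_{I_n}[\vp]$, $\cK_{I_n}[\vp]$ are bounded by
$C_\vp(1+y+z)$. Hence the functions $t\mapsto\int\vp\dd F_t^n$ are uniformly
Lipschitz. The measures $F_t^n$ are tight because their energy is $E$. By the
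Arzel\`a-Ascoli theorem and a diagonal argument, a subsequence converges narrowly,
for every $t\ge0$, to a narrowly continuous family $F_t$ starting from $F_0$. It has
mass $N$, and by (\ref{HM}) it has energy $E$.

Fix $t>0$. By (\ref{HM}), the region $y+z>R$ contributes $O(1/R)$ to each collision
integral, uniformly in $n$. Now let $y+z\le R<1/r_n$, with $y,z\in I_n$.
For $x\in I_n$, the function $\cK_{I_n}[\vp]$ differs from $\cK[\vp]$ only if $x_*<r_n$,
and then by at most $C_\vp\sqrt{r_nR}$. The integral defining $\cJ_{I_n}[\vp]$ omits
only a set of $x$ of measure at most $2r_n$, on which the integrand is bounded. Since
$\cJ[\vp]$ and $\cK[\vp]$ are continuous, the collision integrals of $F_t^n$ converge
to those of $F_t$. Dominated convergence in time gives the integrated form of (\ref{weak}).

As the energy is constant, $t\mapsto(1+x)F_t$ is narrowly continuous. So the
right-hand side of (\ref{weak}) is continuous on $[0,\infty)$, and $F_t$ is a
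solution in the sense of Definition \ref{def}.

{\bf Step 3.} The entropy of $F_t^n$ is non-decreasing, so Lemma \ref{usc} gives
\[
S(F_t)\ge\limsup_{n\to\infty}S(F_t^n)\ge S(F_0).
\]
Fix $t_0>0$ and put $H_n(t)=H(F_t^n)$. By (\ref{HM}) and Proposition \ref{EED}, there
is $\gamma=\gamma(t_0,N,E,b_0,\eta)>0$ such that
\[
H_n'\le-\gamma H_n^4+r_n^2\qquad(t\ge t_0).
\]
The non-increasing function $Z=H_n-r_n^2(t-t_0)$ therefore satisfies
$(Z^{-3})'\ge3\gamma$ while it is positive, and $Z(t_0)\le H_*$. Letting
$n\to\infty$ and using Lemma \ref{usc} again, we get
\[
H(F_t)\le\big(H_*^{-3}+3\gamma(t-t_0)\big)^{-1/3}\qquad(t\ge t_0).
\]
For $t>t_0$ this is less than $H_*$, which means $S(F_t)>0$; and $t_0>0$ is arbitrary.
The choice $t_0=1$, together with $0\le H(F_t)\le H_*$, gives (\ref{rate1}).
\end{proof}

\section{Rate of Convergence of the Condensate}

Since $\cK[\vp]$ is symmetric in its last two arguments, the function
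\[
\cK^{\rm s}[\vp](x,y,z)=\cK[\vp](x,y,z)+\cK[\vp](y,x,z)+\cK[\vp](z,x,y)
\]
is symmetric in all three, and $\int\cK[\vp]\dd^3F=\frac13\int\cK^{\rm s}[\vp]\dd^3F$.
The next lemma is the convex-positivity property of \cite{CL}; for hard spheres see
\cite{EV,Lu2013}.

\begin{lemma}\label{convex}
If $\vp\in C_b^2(\Rp)$ is convex and $0\le x\le y\le z$, then
\[
\cK^{\rm s}[\vp]\ge W(x,y,z)\big(\vp(z+y-x)+\vp(z-y+x)-2\vp(z)\big)\ge0.
\]
\end{lemma}

\begin{proof}
By convexity, $\Delta\vp(x,y,z)$ has the sign of $(x-y)(x-z)$ wherever
$W(x,y,z)\ne0$. Hence $\cK[\vp](z,x,y)\ge0$. Also $\Delta\vp(y,x,z)\le0$, with
equality if $x=y$ or $y=z$. So (\ref{mono}) gives
$\cK[\vp](y,x,z)\ge W(x,y,z)\Delta\vp(y,x,z)$. Adding $\cK[\vp](x,y,z)$ proves the lemma.
\end{proof}

\begin{proposition}\label{low}
Let $F_t$ be any conservative measure-valued isotropic solution with mass $N$ and
energy $E$, and let $c_0=2\sqrt{NE}$.

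{\rm(I)} The function $t\mapsto e^{c_0t}F_t(\{0\})$ is non-decreasing.

{\rm(II)} For all $t\ge0$ and $0<\vep\le1/2$,
\begin{equation}\label{apriori}
\Big(\int_t^{t+1}F_\tau((0,\vep])^2\dd\tau\Big)^{1/2}\le C\vep^{\frac{1-\eta}2}|\log\vep|^{3/2}.
\end{equation}
\end{proposition}

\begin{proof}
(I): Let $\vp(x)=e^{-x/\delta}$ with $\delta>0$, and $u(t)=\int\vp\dd F_t$. By
(\ref{KJ}) and the monotonicity of $\vp$, the negative terms in $\cJ[\vp]$ amount to at most
\[
\tfrac12(\vp(y)+\vp(z))(\sqrt y+\sqrt z)\le\vp(y)\sqrt z+\vp(z)\sqrt y.
\]
Since $M_{1/2}(F_t)\le\sqrt{NE}$, Eq.(\ref{weak}) and Lemma \ref{convex} give
\begin{equation}\label{u}
u'+c_0u\ge\frac12\int\Big(\int_0^{y+z}W\vp(x)\sqrt x\dd x\Big)\dd^2F_t
+\frac13\int\cK^{\rm s}[\vp]\dd^3F_t,
\end{equation}
where both integrands are non-negative. So $e^{c_0t}u(t)$ is non-decreasing, and (I)
follows as $\delta\to0$.

(II): Let $0<a\le1/4$, $L=\lceil2|\log a|\rceil$ and $\delta=a/L$. Let
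$U\subset(a,2a]$ be an interval of length $\delta$. For $0\le x\le a$ and $y,z\in U$,
we have by (\ref{wbd}), (\ref{Wb}) and Lemma \ref{convex}
\[
W\ge\frac{b_0}4a^{\eta-1},\qquad
\cK^{\rm s}[\vp]\ge\frac{b_0}4a^{\eta-1}\big(e^{-1}\vp(x)-2e^{-L}\big)_+.
\]
Here we used $\vp(x+|z-y|)\ge e^{-1}\vp(x)$ and $\vp\le e^{-L}$ on $U$. The last
bracket vanishes for $x>a$. Restrict both integrals in (\ref{u}) to $y,z\in U$, and
the first one also to $x\le\delta$. This yields
\[
u'+c_0u\ge\frac{b_0}{12e}a^{\eta-1}F_t(U)^2\big(\delta^{3/2}+u-2eNe^{-L}\big).
\]
Since $e^{-L}\le a^2$, there is $a_0=a_0(N)>0$ such that $2eNe^{-L}\le\delta^{3/2}/2$
for $a\le a_0$. For such $a$,
\begin{equation}\label{log}
\frac{\rm d}{{\rm d}t}\log\big(u+\delta^{3/2}\big)+c_0\ge\frac{b_0}{24e}a^{\eta-1}F_t(U)^2.
\end{equation}
Because $\delta^{3/2}\le u+\delta^{3/2}\le N+1$, integration over $[t,t+1]$ gives
\[
\int_t^{t+1}F_\tau(U)^2\dd\tau\le Ca^{1-\eta}L.
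\]
For $a>a_0$ this bound is trivial. The interval $(a,2a]$ is the union of $L$ such
intervals $U$, and $(0,\vep]$ is the union of the intervals $(a,2a]$ with
$a=2^{-j}\vep$, $j\ge1$. By Minkowski's inequality, the left-hand side of
(\ref{apriori}) is at most
\[
C\sum_{j\ge1}(2^{-j}\vep)^{\frac{1-\eta}2}(j+|\log\vep|)^{3/2}
\le C\vep^{\frac{1-\eta}2}|\log\vep|^{3/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F_t$ be the solution from Theorem \ref{entropy}. It remains to prove
(\ref{rate2}). Since $\|F_t-\Fbe\|_1\le2(N+E)$, we may assume $t\ge2^8$. Put
\[
\vep=t^{-\frac1{2(4-\eta)}}\le\frac12,\qquad h=\vep^{\frac{1-\eta}3}=t^{-\frac{1-\eta}{6(4-\eta)}}\le1.
\]
Then $\sqrt\vep\le h$ and $\vep^{-1}t^{-1/6}=h$. So by (\ref{rate1}),
$\vep^{-1}\sqrt{H(F_\tau)}\le Ch$ for all $\tau\in[t-h,t]$. For these $\tau$,
Proposition \ref{low}(I) and (\ref{n1}) give
\[
N_0-F_t(\{0\})\le N_0-F_\tau(\{0\})+c_0Nh\le F_\tau((0,\vep])+Ch.
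\]
Average over $\tau\in[t-h,t]$, and use Cauchy-Schwarz and (\ref{apriori}):
\[
N_0-F_t(\{0\})\le Ch^{-1/2}\vep^{\frac{1-\eta}2}|\log\vep|^{3/2}+Ch\le Ch(\log t)^{3/2}.
\]
Now (\ref{n2}) yields $\|F_t-\Fbe\|_1\le Ch(\log t)^{3/2}$, which is (\ref{rate2}).
\end{proof}

\section{Appendix}

\noindent{\bf 6.1. Properties of the kernel.}

\begin{lemma}
Under Assumption \ref{assp}, the properties (\ref{sym})--(\ref{KJ}) hold, and
$\cK[\vp]$, $\cJ[\vp]$ are continuous for $\vp\in C^2(\Rp)$.
\end{lemma}

\begin{proof}
{\bf Step 1} (symmetry). We have
\[
4\xi^2Q=\big((\sqrt x+\sqrt y)^2-\xi^2\big)\big(\xi^2-(\sqrt x-\sqrt y)^2\big).
\]
Since $x-y=z-x_*$, the same formula with $(z,x_*)$ in place of $(x,y)$ gives
$4\xi^2P$, and $\xi_-<\xi_+$. Thus $(\xi_-,\xi_+)$ is the set of $\xi>0$ where
$P,Q>0$. Put $p=\xi^2$ and $q=Y^2=P+Q+2\sqrt{PQ}\cos\theta$. Expanding, we find
\[
\cP:=p\big(4PQ-(q-P-Q)^2\big)=pq\big(2(y+z)-p-q\big)-p(x-z)^2-q(x-y)^2.
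\]
If $p,q,\cP>0$, then $P$ and $Q$ have the same sign. They cannot both be negative,
for then $q-P-Q>2\sqrt{PQ}$. So $(\xi,\theta)\mapsto(p,q)$ maps
$(\xi_-,\xi_+)\times(0,\pi)$ bijectively onto $\{p,q,\cP>0\}$, with
$|\partial_\theta q|=\sqrt{\cP/p}$. Hence
\[
w=\frac1{4\pi}\iint_{p,q,\cP>0}\frac{\Phi(\sqrt{2p},\sqrt{2q})}{\sqrt{\cP}}\dd p\dd q.
\]
Each exchange in (\ref{sym}) fixes $y+z$, and either fixes or swaps $|x-y|$ and
$|x-z|$. Since $\Phi$ is symmetric, $w$ is invariant.

{\bf Step 2} (bounds and monotonicity). By symmetry we may assume that $x$ is the
smallest energy. Then $\xi_\pm=\sqrt y\pm\sqrt x$, so $w/m$ is an average of $\Phi$
and $w\le m$. We may also assume $z\le y$. On half of the $\xi$-interval we then have
$2\xi^2\ge2y\ge y+z$, which gives the lower bound in (\ref{wbd}).

For fixed $x\le y$ and $z\ge x$, neither $\xi_\pm$ nor $Q$ depends on $z$, and
$P\ge Q$. So $\partial_zY^2=1+\sqrt{Q/P}\cos\theta\ge0$, and $w(x,y,z)$ is
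non-decreasing in $z\ge x$. For $0<x<y<z$ it follows that
\[
w(y,x,z)=w(x,y,z-y+x)\le w(x,y,z).
\]
This is (\ref{mono}) for $x>0$. For $x=0$ it follows from (\ref{Wb}). The second
estimate in (\ref{KJ}) follows from $W\sqrt x\le1/\sqrt{\max\{y,z\}}$.

{\bf Step 3} (continuity). Let $a_1\le a_2\le a_3\le a_4$ be the numbers $x,x_*,y,z$
in increasing order. On $\cC$ we have
\begin{equation}\label{Wa}
W=\frac wm\sqrt{\frac{x_*}{a_2a_3a_4}},
\end{equation}
and $w/m$ is continuous by dominated convergence. When $x$ is the smallest energy,
$|\xi-\sqrt y|\le\sqrt x$ and $|Y-\sqrt z|\le2\sqrt x$ in (\ref{w}). So $w/m$ tends
to $\Phi(\sqrt{2y},\sqrt{2z})$ as $x\to0$, locally uniformly in $y,z>0$. By symmetry
it tends to $\Phi(\sqrt{2x},\sqrt{2x_*})$ as $y\to0$ or $z\to0$, locally uniformly in
$x,x_*>0$. These limits agree with (\ref{Wb}). Thus $W$ is continuous on the open set
$\{x_*a_2>0\}$, and it vanishes outside this set.

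On this set the pairs $\{x,x_*\}$ and $\{y,z\}$ have equal sums, so they are
$\{a_1,a_4\}$ and $\{a_2,a_3\}$ in some order. Consequently
\[
|\Delta\vp|\le\|\vp''\|_\infty|(x-y)(x-z)|=\|\vp''\|_\infty|yz-xx_*|\le\|\vp''\|_\infty a_2a_3,
\]
where the supremum may be restricted to $[0,y+z]$. By (\ref{Wa}),
$|\cK[\vp]|\le\|\vp''\|_\infty\sqrt{x_*a_2}$. This proves the first estimate in
(\ref{KJ}), and also the continuity of $\cK[\vp]$ at the points where $x_*a_2=0$. The
continuity of $\cJ[\vp]$ follows.
\end{proof}

\noindent{\bf 6.2. Upper semicontinuity of the entropy.}

\begin{lemma}\label{usc}
If the measures $F^n=f_n\sqrt x\dd x$ converge narrowly to $F$ and have bounded
energy, then $\limsup_{n\to\infty}S(f_n)\le S(F)$.
\end{lemma}

\begin{proof}
By (\ref{dual}) with $q=e^{-\sqrt x}$, the integrals
$\int_R^\infty s(f_n)\sqrt x\dd x$ tend to $0$ as $R\to\infty$, uniformly in $n$.
Fix $R$ with $F(\{R\})=0$. Partition $[0,R]$ into intervals $U$ whose positive
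endpoints are not atoms of $F$, and let $\bar f=F(U)/\int_U\sqrt x\dd x$ on $U$. By
Jensen's inequality and $F^n(U)\to F(U)$,
\[
\limsup_{n\to\infty}\int_0^Rs(f_n)\sqrt x\dd x\le\int_0^Rs(\bar f)\sqrt x\dd x.
\]
Along a sequence of partitions with mesh tending to zero, $\bar f$ converges almost
everywhere to the regular part $f$ of $F$, by Lebesgue's differentiation theorem. The
functions $s(\bar f)\le2\sqrt{\bar f}$ are bounded in $L^2([0,R],\sqrt x\dd x)$, hence
uniformly integrable. So the right-hand side tends to $\int_0^Rs(f)\sqrt x\dd x$.
Letting $R\to\infty$ finishes the proof.
\end{proof}

\begin{remark}\label{relax}
In \cite{CL}, $S(F)$ is defined as the supremum of $\limsup S(f_n)$ over all
densities $f_n$ on ${\mathbb R}^3$ of bounded mass and energy that converge narrowly
to the isotropic measure associated with $F$. Averaging over spheres does not
decrease the entropy, so Lemma \ref{usc} bounds this supremum by $S(f)$. The sequence
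in Step 1 of the proof of Theorem \ref{entropy} attains the bound. The two
definitions therefore coincide.
\end{remark}

\end{document}
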